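\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\LARGE Modifiers of recombination in large populations\\ under deleterious mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a Wright--Fisher diffusion with any number of loci at mutation--selection balance, no epistasis, and one further locus which only affects recombination. We determine the fixation probability at this modifier locus in the limit of large populations. In this limit, we prove the prediction of Felsenstein and Yokoyama (1976) that a recessive allele which introduces recombination is favoured. On the other hand, we show that Hill--Robertson interference does not always favour recombination. A weak increase of crossover rates is favoured on every chromosome with at most three blocks of selected loci. With four blocks, it can be lost with probability arbitrarily close to one.
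\end{abstract}

\section{Introduction}
Most organisms exchange genetic material, and explaining why they do so is one of the oldest problems of population genetics; see \cite{OL} for a review. An allele which only changes recombination rates has no effect on fitness. It can spread only through its associations with selected loci. In an infinite population at mutation--selection balance, such associations require epistasis, and the outcome depends on its sign and strength \citep{FCB,OF}.

In a finite population, drift and selection create associations even without epistasis \citep{HR}. \cite{FY} predicted that a recessive allele which switches on recombination is therefore favoured whenever beneficial or deleterious mutations occur at other loci. Their simulations supported this prediction, but showed no advantage for a dominant allele under deleterious mutation. Later simulations found a substantial advantage for recombination when many loci are involved \citep{IWC,KO}. Interference between selected loci is now widely regarded as a general force in favour of recombination.

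The analytical support for this view comes from models with a modifier and two selected loci. \cite{OB} use branching approximations, and \cite{BO} expand moments around the deterministic trajectory. \cite{Roze14,Roze21} derives approximations for recurrent mutation and extrapolates them to genomes by summing over pairs of loci. Rigorous results are available for competing sweeps at a fixed recombination rate \citep{BP,Udo} and for sex in infinite populations \citep{LM}. To our knowledge, the prediction of Felsenstein and Yokoyama has not been proved. Nor has it been decided whether the sign found for pairs of loci persists when all higher associations are kept.

We answer both questions for deleterious mutations, in the limit where the population size $N$ tends to infinity and the genome is fixed. In Section~\ref{S2}, we compute the limiting fixation probability of an arbitrary modifier, with a relative error of order $1/N$ (Theorem~\ref{T1}). In Section~\ref{S3}, we prove the prediction of Felsenstein and Yokoyama for any number of loci, any selection coefficients and any recombination scheme (Theorem~\ref{T2}). Section~\ref{S4} deals with weak modifiers of crossover rates. They are favoured if the selected loci form at most three blocks (Theorem~\ref{T3}), but can be strongly selected against if there are four (Theorem~\ref{T4}).

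\begin{remark}[Notation]\label{rem:not}
The selected loci form the set $[L]=\{1,\dots,L\}$. A set $J$ \emph{splits} $T$ if $T\cap J$ and $T\setminus J$ are both non-empty. For a function $\rho$ on the non-empty subsets of $[L]$, we write $\rho\{\cdots\}$ for the sum of $\rho(J)$ over all $J$ with the stated property. For $p\in[0,1]$, we put $p_1=p$, $p_0=q=1-p$ and $e_i=i-p$, $i=0,1$. A prime is a derivative in $p$.

Given rates $\gamma_l>0$, put $\gamma_T=\sum_{l\in T}\gamma_l$. The \emph{death chain} deletes each element $l$ of a set independently at rate $\gamma_l$. Its generator is
\[
\cD f(T)=\sum_{l\in T}\gamma_l\big(f(T\setminus\{l\})-f(T)\big).
\]
We also write $\cD$ for the generator of a pair $(U_t,V_t)$ of independent death chains. The \emph{boundary} is $\emptyset$ for one chain, and the set of pairs with an empty entry for two chains. For $\lambda\ge0$, an equation $(\lambda-\cD)f=\sigma$ off the boundary determines $f$ recursively from its boundary values. The solution is given by the Feynman--Kac formula, and it increases with $\sigma$ and with the boundary values.
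\end{remark}

\section{A Wright--Fisher system with recombination modifier}\label{S2}
A haploid individual has a type $(i,a)\in E:=\{0,1\}\times\{0,1\}^L$. Here $i$ is the modifier allele, and $a_l=1$ means that locus $l$ carries a deleterious allele. When $(i,a)$ recombines with a random partner $(j,b)$, it keeps its modifier allele and receives the partner's alleles on a set $J\subseteq[L]$. We denote the resulting type by $(i,a_{J^c}b_J)$. For a single crossover, $J$ consists of the loci which the crossover point separates from the modifier.

\begin{remark}[Parameters and standing assumptions]\mbox{}
\begin{enumerate}
\item The Malthusian fitness is $w(a)=-\sum_l s_la_l$ with $s_l>0$, so there is no epistasis.
\item Locus $l$ mutates from $0$ to $1$ at rate $\vartheta_l^+>0$ and back at rate $\vartheta_l^-\ge0$. If $\vartheta_l^-=0$, we assume $\vartheta_l^+<s_l$. The mutation generator is denoted by $M$.
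\item The recombination rates $\rho_{ij}(J)=\rho_{ji}(J)\ge0$, for $\emptyset\ne J\subseteq[L]$, are arbitrary.
\item Let $z_l$ be the unique root of $\vartheta_l^+(1-z)-\vartheta_l^-z-s_lz(1-z)$ in $(0,1)$, and put
\[
\gamma_l=\vartheta_l^++\vartheta_l^-+s_l(1-2z_l)>0,\qquad
c_l=\frac{s_l^2z_l(1-z_l)}{\gamma_l^2},\qquad c_S=\prod_{l\in S}c_l .
\]
Mutation--selection balance is the product $\bar x$ of the Bernoulli$(z_l)$ laws. We set $x^p=(q\delta_0+p\delta_1)\otimes\bar x$.
\end{enumerate}
\end{remark}

\begin{definition}[Wright--Fisher diffusion with recombination modifier]
On the simplex of probability measures on $E$, define the vector field $F$ by
\begin{align*}
\langle F(x),f\rangle&=\langle x,Mf\rangle+\langle x,wf\rangle-\langle x,w\rangle\langle x,f\rangle\\
&\quad+\sum_J\sum_{(i,a),(j,b)}\rho_{ij}(J)\,x(i,a)\,x(j,b)\big(f(i,a_{J^c}b_J)-f(i,a)\big).
\end{align*}
Let $X^N$ be the diffusion with generator
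\[
G_N=F\cdot\nabla+\frac1N\Delta,\qquad
\Delta=\frac12\sum_{\mathbf a,\mathbf b\in E}x_{\mathbf a}(\delta_{\mathbf a\mathbf b}-x_{\mathbf b})\,\partial_{\mathbf a}\partial_{\mathbf b}.
\]
We write $p=p(x)$ for the frequency of modifier allele $1$, and $\pi_N(x)=\mathbb P_x\big(\lim_{t\to\infty}p(X^N_t)=1\big)$.
\end{definition}

The martingale problem for $G_N$ is well-posed; see Theorem~8.2.8 of \cite{EK}. The limit of $\pi_N$ is described by two linear recursions.

\begin{definition}[Limit coefficients]
For non-empty $T,U,V$ and $f\in\mathbb R^2$, put
\begin{align*}
(B(T)f)_i&=f_i\sum_jp_j\,\rho_{ij}\{J\text{ splits }T\}+\rho_{01}\{J\supseteq T\}\Big(f_i-\sum_jp_jf_j\Big),\\
g_{ij}(U,V)&=\rho_{ij}\{J\cap U=\emptyset,\ J\supseteq V\}.
\end{align*}
Define $\phi(T)\in\mathbb R^2$ by
\begin{equation}\label{eq:phi}
(B(T)-\cD)\phi=0,\qquad\phi_i(\emptyset)=e_i,
\end{equation}
and $\Psi(U,V)\in\mathbb R^2\otimes\mathbb R^2$ by
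\begin{align}
\big[(B(U)\otimes I+I\otimes B(V)-\cD)\Psi\big]_{ij}&=g_{ij}(U,V)\phi_i(U\cup V)+g_{ij}(V,U)\phi_j(U\cup V),\label{eq:Psi}\\
\Psi_{ij}(U,\emptyset)=\Psi_{ji}(\emptyset,U)&=-\phi_i(U)+e_j\phi_i'(U).\label{eq:bd}
\end{align}
Finally, define $\alpha(p)$ and $\beta(p)$ by
\begin{equation}\label{eq:ab}
pq\,\alpha=\sum_{S\subseteq[L]}c_S\sum_ip_i\phi_i(S)^2,\qquad
pq\,\beta=\sum_{S\subseteq[L]}c_S\sum_ip_i\Psi_{ii}(S,S).
\end{equation}
\end{definition}

\begin{theorem}[Fixation probability in a large population]\label{T1}
The functions $\alpha\ge1$ and $\beta$ are smooth on $[0,1]$. Let $u$ be the solution of
\[
\alpha u''+\beta u'=0,\qquad u(0)=0,\quad u(1)=1.
\]
There is a constant $C$ such that, for all large $N$ and all $p\in[0,1]$,
\[
|\pi_N(x^p)-u(p)|\le C\,pq/N .
\]
For a single copy of the modifier on a random background,
\[
N\sum_a\bar x(a)\,\pi_N\big((1-\tfrac1N)x^0+\tfrac1N\delta_{(1,a)}\big)=u'(0)+O(1/N).
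\]
\end{theorem}

We call allele $1$ \emph{favoured} if $u(p)>p$ for all $p\in(0,1)$ and $u'(0)>1>u'(1)$. The last two inequalities say that a new copy of allele $1$ fixes more often than a neutral mutant, and a new copy of allele $0$ less often.

\begin{remark}[A check without recombination]
If all $\rho_{ij}$ vanish, then $\phi_i=e_i$ and $\Psi_{ij}=-e_i-e_j$. Hence $\beta=0$ and $\alpha=\prod_l(1+c_l)$. Without back mutation, the effective size is $N/\alpha=N\prod_l(1-\vartheta^+_l/s_l)$. This is the size of the mutation-free class, as in \cite{CMC}.
\end{remark}

\begin{remark}[Tools for the proof]\label{rem:tools}\mbox{}
\begin{enumerate}
\item Suppose that a smooth vector field in coordinates $(p,y)$ vanishes on $\{y=0\}$, and that the eigenvalues of $\partial\dot y/\partial y$ have negative real parts on $[0,1]\times\{0\}$. For every finite $r$, the flow $\varphi_t$ then converges near this segment to a map $(\Phi,0)$ of class $C^r$ \citep{Fen,Fal}. The convergence is exponentially fast, also for derivatives of any fixed order. Indeed, in the coordinates $(\Phi,y)$, the first coordinate is a parameter and $y=0$ is an exponentially stable equilibrium. In the proof, smooth means $C^r$ for a large $r$.
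\item The reduction of a diffusion to a manifold of equilibria by means of $\Phi$ is due to \cite{Kat}; see \cite{PR} for biological applications. Selection of order $1/N$ between deterministically neutral types goes back to \cite{Gil}. To reach frequencies of order $1/N$, we use corrected test functions as in Section~1.7 of \cite{EK}. For modifiers of the mutation rate, such a correction is combined with a first-order expansion of the fixation probability in \cite{BHP}.
\end{enumerate}
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T1}]
\emph{Step 1: Coordinates.} Put $k_l(a)=s_l(z_l-a_l)/\gamma_l$ and $k_T=\prod_{l\in T}k_l$. Then $w=\sum_l\gamma_lk_l+\text{const}$. The definitions of $z_l$, $\gamma_l$ and $c_l$ give
\begin{equation}\label{eq:k}
Mk_l+\gamma_lk_l^2=-\gamma_lk_l,\qquad\langle\bar x,k_Sk_T\rangle=c_S1_{S=T}.
\end{equation}
We use the linear coordinates $y_{i,T}=\sum_ax(i,a)k_T(a)$, so that $y_{i,\emptyset}=p_i$. By \eqref{eq:k}, we have $F(x)=\widetilde F(x)-\langle x,\sum_l\gamma_lk_l\rangle x$ on the simplex, where
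\begin{equation}\label{eq:F}
\widetilde F_{i,T}=\sum_{l\notin T}\gamma_ly_{i,T\cup\{l\}}-\gamma_Ty_{i,T}
+\sum_{j,J}\rho_{ij}(J)\,\frac{y_{i,T\setminus J}\,y_{j,T\cap J}-y_{i,T}\,y_{j,\emptyset}}{y_{0,\emptyset}+y_{1,\emptyset}} .
\end{equation}
Let $y=(y_{i,T})_{T\neq\emptyset}$. The states $x^p$ are the states with $y=0$, and they are equilibria. At $x^p$, the matrix $\partial\dot y/\partial y$ is block triangular with diagonal blocks $-\gamma_T-B(T)^\top$. Since $-B(T)$ generates a killed Markov chain, Remark~\ref{rem:tools}.1 applies. We obtain a smooth function $\Phi$ with $F\cdot\nabla\Phi=0$ and $\Phi(x^p)=p$.

The two faces $\{p=0\}$ and $\{p=1\}$ of the simplex are invariant under the flow, so $\Phi=p$ on them. At a point of a face, $\Delta$ only differentiates along that face. Hence, if a smooth function $f$ is constant on each of the two faces, then $\Delta f$ vanishes on both and is $O(pq)$.

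\emph{Step 2: The coefficients.} Extend $\Phi$ to be homogeneous of degree $0$. Then $\widetilde F\cdot\nabla\Phi=0$. We claim that, at $x^p$,
\[
\frac{\partial\Phi}{\partial y_{i,T}}=\phi_i(T),\qquad
\frac{\partial^2\Phi}{\partial y_{i,U}\,\partial y_{j,V}}=\Psi_{ij}(U,V).
\]
Differentiating $\widetilde F\cdot\nabla\Phi=0$ in $y_{i,T}$ with $T\ne\emptyset$ gives the recursion in \eqref{eq:phi}. Differentiating in $y_{i,U}$ and $y_{j,V}$ with $U,V\neq\emptyset$ gives \eqref{eq:Psi}, whose right hand side comes from the products $y_{i,T\setminus J}\,y_{j,T\cap J}$ in \eqref{eq:F}. For the boundary values, let $y=0$ and let the total mass be $m$. Then $\Phi$ equals $y_{1,\emptyset}/m$, and $\partial\Phi/\partial y_{i,U}$ equals $\phi_i(U)/m$, evaluated at $p=y_{1,\emptyset}/m$. Differentiating in $y_{j,\emptyset}$ gives $\phi_j(\emptyset)=e_j$ and \eqref{eq:bd}.

On functions of degree $0$, we have $\Delta=\frac12\sum_{\mathbf a}x_{\mathbf a}\partial_{\mathbf a}^2$. So \eqref{eq:k} implies, for smooth $v$,
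\begin{equation}\label{eq:lim}
\Delta(v\circ\Phi)(x^p)=\tfrac12pq\,(\alpha v''+\beta v').
\end{equation}
The right hand sides in \eqref{eq:ab} are rational in $p$ and have no poles in $[0,1]$. They vanish at $0$ and $1$ by Step~1 and \eqref{eq:lim}. Thus $\alpha$ and $\beta$ are smooth on a neighbourhood of $[0,1]$, on which \eqref{eq:lim} persists. The term $S=\emptyset$ shows $\alpha\ge1$ on $[0,1]$.

\emph{Step 3: A rough bound.} We have $|F\cdot\nabla p|\le C_0pq$. For $K=2C_0N+1$, it follows that $G_Ne^{-Kp}$ is at least a positive multiple of $pq$. Hence $e^{-Kp(X^N_t)}$ is a bounded submartingale, and $pq$ is almost surely integrable along the path. So $p(X_t^N)$ converges to $0$ or $1$, and $\pi_N\le Kp/(1-e^{-K})$. Together with the same bound for allele $0$, this gives
\begin{equation}\label{eq:rough}
|\pi_N-p|\le CNpq .
\end{equation}

\emph{Step 4: Barriers.} Let $v$ solve $\frac12(\alpha v''+\beta v')=-1$ with $v(0)=v(1)=0$. By \eqref{eq:lim}, the functions $\Delta(u\circ\Phi)$ and $\Delta(v\circ\Phi)+pq$ vanish on $\{y=0\}$. Therefore
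\[
u_N=u\circ\Phi+\frac1N\int_0^\infty\big(\Delta(u\circ\Phi)\big)\circ\varphi_t\,dt,\qquad
v_N=v\circ\Phi+\frac1N\int_0^\infty\big(\Delta(v\circ\Phi)+pq\big)\circ\varphi_t\,dt
\]
are smooth near the segment. Both integrals vanish on the two faces. Applying $F\cdot\nabla$ to either integral gives minus its integrand at $t=0$. Hence
\begin{equation}\label{eq:cor}
G_Nu_N=O(pq/N^2),\qquad G_Nv_N=-pq/N+O(pq/N^2).
\end{equation}

The Lyapunov equation for $\partial\dot y/\partial y$ provides a positive definite quadratic form $\Theta$ in $y$, smooth in $p$, such that $F\cdot\nabla\Theta\le-\lambda\Theta$ on $\mathcal T=\{\Theta\le\Theta_0\}$ for some $\lambda,\Theta_0>0$. We take $\Theta_0$ so small that all functions above are defined near $\mathcal T$. Fix $m\ge3$ so large that $H=pq\,\Theta^m$ satisfies $F\cdot\nabla H\le-H$ on $\mathcal T$. We have $|\nabla\Theta|^2\le C\Theta$, and the covariation rate under $\Delta$ of $p$ with any coordinate is $O(pq)$. Thus
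\begin{equation}\label{eq:H}
G_NH\le pq\,\big(-\Theta^m+C\Theta^{m-1}/N\big)\le C_1pq/N^3 .
\end{equation}

Now put $\pi_N^\pm=u_N\pm K_1NH\pm K_2v_N/N$. We choose first $K_1$, then $K_2$, then $N$ large. By \eqref{eq:rough}, we get $\pi_N^-\le\pi_N\le\pi_N^+$ on $\{\Theta=\Theta_0\}$. By \eqref{eq:cor} and \eqref{eq:H}, we get $G_N\pi_N^+\le0\le G_N\pi_N^-$ on $\mathcal T$. On paths which never reach $\{\Theta=\Theta_0\}$, both $\pi^\pm_N(X^N_t)$ converge to the limit of $p(X^N_t)$. Optional stopping yields $\pi_N^-\le\pi_N\le\pi_N^+$ on $\mathcal T$, so that
\[
|\pi_N-u\circ\Phi|\le Cpq\,(1/N+N\Theta^3)\quad\text{on }\mathcal T.
\]
At $x^p$, this is the first assertion. The initial states in the second assertion lie within $O(1/N)$ of their mean $x^{1/N}$. The average of $\pi_N$ over them is therefore $u(1/N)+O(N^{-2})$.
\end{proof}

\section{Recessive modifiers and modifiers of gene transfer}\label{S3}
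We now determine the sign of $u(p)-p$ for a class of modifiers whose effect may be arbitrarily large.

\begin{theorem}[Recombination is favoured]\label{T2}
Let $\rho_{00}\le\rho_{01}\le\rho_{11}$, with $\rho_{00}(J)<\rho_{11}(J)$ for some $J\ne[L]$. If $\rho_{01}(J)=0$ whenever $|J|\ge2$, then allele $1$ is favoured.
\end{theorem}

\begin{remark}[Comparison with \cite{FY}]
The recessive recombination allele of Felsenstein and Yokoyama is the case $\rho_{00}=\rho_{01}=0$. Here $\rho_{11}$ is arbitrary, so free recombination and any pattern of crossovers are included. If genes are exchanged one at a time, the theorem also allows a recombining resident and any degree of dominance between recessive and dominant. This includes single crossovers in the three-locus model with the modifier in the middle.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T2}]
\emph{Step 1: Reduction to an inequality for $\Psi$.} Put $\lambda_*(T)=\sum_{l\in T}\rho_{01}(\{l\})$ and
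\begin{align*}
d_1(T)&=(\rho_{11}-\rho_{01})\{J\text{ splits }T\},&\lambda_1&=\lambda_*+pd_1,\\
d_0(T)&=(\rho_{01}-\rho_{00})\{J\text{ splits }T\},&\lambda_0&=\lambda_*-qd_0 .
\end{align*}
Then $0\le\lambda_0\le\lambda_*\le\lambda_1$ and $\lambda_i'=d_i\ge0$. For $|T|\ge2$, the matrix $B(T)$ is diagonal with entries $\lambda_i(T)$. For $|T|=1$, we have $\lambda_i=\lambda_*$, $B1=0$ and $Be=\lambda_*e$.

For $i\in\{0,*,1\}$, let $r_i$ solve $(\lambda_i-\cD)r_i=0$ with $r_i(\emptyset)=1$. Then $\phi_i=e_ir_i$ for $i=0,1$. Set
\[
R_i(U,V)=r_i(U)r_i(V),\qquad\Lambda_i(U,V)=\lambda_i(U)+\lambda_i(V),\qquad A_i=\sum_Sc_SR_i(S,S).
\]
We have $R_1\le R_*\le R_0$, and $A_*$ does not depend on $p$. Moreover,
\begin{equation}\label{eq:R}
(\Lambda_i-\cD)R_i=0,\qquad(\Lambda_i-\cD)R_i'=-\Lambda_i'R_i .
\end{equation}
For $p\in(0,1)$ and $i=0,1$, define $Z_i=-\Psi_{ii}/e_i-2R_i+e_iR_i'$. Then \eqref{eq:ab} reads
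\begin{equation}\label{eq:abZ}
\alpha=qA_1+pA_0,\qquad\beta=\alpha'+A_0-A_1+\sum_Sc_S(Z_0-Z_1)(S,S).
\end{equation}
Steps 2 and 3 show that the last sum is positive.

Call $f=(f_0,f_1)$ \emph{ordered} if $f_0\ge\max(f_1,0)$. The ordered vectors form a convex cone. This cone is preserved when $f_i$ is divided by $a_i$, provided that $0<a_0\le a_1$. We obtain the following induction rule.
\begin{itemize}
\item[(O)] Suppose that $(b_i-\cD)f_i=\sigma_i$ at a pair of non-empty sets, where $0\le b_0\le b_1$ and $\sigma$ is ordered. If $f$ is ordered after every deletion of one element, then $f$ is ordered at this pair. If also $\sigma_0>\sigma_1$, then $f_0>f_1$.
\end{itemize}

\emph{Step 2: $Z(U,V)$ is ordered if $U\neq\emptyset$ and $V=\{l\}$.} Write $\Psi_{ij}=X_i+e_jY_i$, where $X_i=\sum_jp_j\Psi_{ij}$ and $Y_i=\Psi_{i1}-\Psi_{i0}$. Then $Z=Z^X+Z^Y$ with
\[
Z^X_i=-X_i/e_i-R_i,\qquad Z_i^Y=-Y_i-R_i+e_iR_i'.
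\]
Both vanish at $(U,\emptyset)$ by \eqref{eq:bd}. We show by induction on $|U|$ that both are ordered at $(U,\{l\})$.

We first note that
\begin{equation}\label{eq:LE}
X_i(U,\{l\})=-\phi_i(U\cup\{l\})\qquad\text{if }l\notin U.
\end{equation}
Indeed, the flow preserves the states in which locus $l$ is independent of all other loci, including the modifier. On these states the other loci evolve autonomously, so $\Phi$ does not depend on the marginal at $l$. This gives $\sum_j\sum_{T\not\ni l}y_{j,T}\,\partial\Phi/\partial y_{j,T\cup\{l\}}=0$ there, and differentiating in $y_{i,U}$ gives \eqref{eq:LE}.

For $l\notin U$, we thus have $Z_i^X=r_i(U\cup\{l\})-r_i(U)r_*(\{l\})$. Since $\lambda_*$ is additive and $d_i(T)$ increases with $T$, the Feynman--Kac formula gives $Z_1^X\le0\le Z_0^X$. For the remaining assertions, we distinguish three cases.

(a) Let $U=\{l\}$, $\lambda=\lambda_*(U)$ and $r=r_*(U)=\gamma_l/(\gamma_l+\lambda)$. Then \eqref{eq:Psi} gives $\Psi_{ij}=-(e_i+e_j)\,2\gamma_lr/(2\gamma_l+\lambda)$. So $Z_i^X=Z_i^Y=2\gamma_lr/(2\gamma_l+\lambda)-r^2$, which is non-negative and does not depend on $i$.

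(b) Let $U=\{k\}$ with $k\neq l$. We evaluate $r_i$, $d_i$ and $\lambda_i$ at $T=\{k,l\}$, and note that $R_0=R_1=r_*$. Taking the difference of \eqref{eq:Psi} in both indices gives
\[
(\gamma_T+\lambda_*)(Y_1-Y_0)=qd_1r_1+pd_0r_0 .
\]
Since $(\gamma_T+\lambda_i)r_i$ is the same for $i=0,*,1$, this says
\[
Y_1-Y_0=\frac qp(r_*-r_1)+\frac pq(r_0-r_*).
\]
By \eqref{eq:LE} with $k$ and $l$ exchanged, $pY_1+qY_0=-qr_1-pr_0$. Solving these two equations, we find
\[
Z_1^Y=-\frac qp(r_*-r_1)\le0\le\frac pq(r_0-r_*)=Z_0^Y .
\]

(c) Let $|U|\ge2$. If $l\in U$, the right hand side of \eqref{eq:Psi} vanishes, and averaging over $j$ gives $(\lambda_i(U)-\cD)X_i=0$. Hence $(\lambda_i(U)-\cD)Z_i^X=\lambda_*(\{l\})R_i$, and (O) applies. For any $l$, taking the difference of \eqref{eq:Psi} in $j$ and using \eqref{eq:R} gives
\[
(\Lambda_i-\cD)Z_i^Y=-\big((g_{i1}-g_{i0})(U,V)+1_{i=1}\,g_{11}(V,U)\big)\phi_i(U\cup V)-e_i\Lambda_i'R_i .
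\]
Here we used that $g_{ij}(V,U)=0$ unless $i=j=1$. The right hand side is non-negative for $i=0$ and non-positive for $i=1$, so (O) applies again.

\emph{Step 3: $Z$ is ordered at all pairs of non-empty sets.} By Step~2 and the symmetry of $Z$, we may assume $|U|,|V|\ge2$. Then
\[
(\Lambda_i-\cD)Z_i=-1_{i=1}\big(g_{11}(U,V)+g_{11}(V,U)\big)r_1(U\cup V)-e_i\Lambda_i'R_i .
\]
The right hand side is ordered, and the claim follows from (O) by induction. By assumption, $d_0([L])+d_1([L])>0$. Hence $Z_0>Z_1$ at $([L],[L])$.

\emph{Step 4: Conclusion.} We have $u'>0$. Put $f=\alpha u'$. By \eqref{eq:abZ} and Step~3, $f'=(\alpha'-\beta)u'<-(A_0-A_1)u'$ on $(0,1)$. Therefore
\[
(pf)'<A_1u'\le A_*u',\qquad-(qf)'>A_0u'\ge A_*u' .
\]
Integrating the first inequality over $(0,p)$ and the second over $(p,1)$ gives
\[
\frac{u(p)}p>\frac{f(p)}{A_*}>\frac{1-u(p)}q,
\]
so $u(p)>p$. Integrating over $(0,1)$ gives $f(0)>A_*>f(1)$. Since $\alpha(0)=\alpha(1)=A_*$, this is $u'(0)>1>u'(1)$.
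\end{proof}

\section{Specialization to weak modifiers}\label{S4}
Let $\rho\ge0$ be the recombination rates of the resident, $\delta\ge0$ the effect of the modifier and $h\in[0,1]$ its dominance. In this section,
\[
\rho_{00}=\rho,\qquad\rho_{01}=\rho+\eps h\delta,\qquad\rho_{11}=\rho+\eps\delta .
\]
A family of sets is \emph{laminar} if any two of its members are nested or disjoint. The sets exchanged by single crossovers on a chromosome form a laminar family.

\begin{theorem}[Weak modifiers which are favoured]\label{T3}
Let $\delta(J)>0$ for some $J\ne[L]$. Suppose that, for each $J$ with $\delta(J)>0$, the family $\{J\}\cup\operatorname{supp}\rho$ is laminar and has no three members with $J_1\subsetneq J_2\subsetneq J_3\subsetneq[L]$. Then allele $1$ is favoured for all small $\eps>0$.
\end{theorem}

The assumption on the families holds for every $\delta$ if the resident does not recombine. It also holds for single crossovers if the selected loci form at most three completely linked blocks. The blocks may have any size, and the modifier any position. For four blocks, the conclusion fails.

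\begin{theorem}[Interference can select against recombination]\label{T4}
Give all loci the same parameters $s,\vartheta^+,\vartheta^-$, so that $\gamma_l=\gamma$ and $c_l=c$, and let $h\in(0,1)$. Let $L=n+3$ and $K=\{4,\dots,L\}$. Consider a chromosome with the order
\[
\text{modifier},\quad\text{block }K,\quad\text{locus }3,\quad\text{locus }2,\quad\text{locus }1 ,
\]
on which the only non-zero resident rates are the crossover rates
\[
\rho([L])=c\gamma n,\qquad\rho(\{1,2,3\})=\gamma,\qquad\rho(\{1,2\})=\zeta\gamma n,\qquad\rho(\{1\})=\gamma .
\]
Let the modifier increase the crossover rate between loci $2$ and $1$, with $\delta(J)=\gamma1_{J=\{1\}}$ and $\eps=(1+c)^{-n/2}$. There are $\zeta,a>0$, depending only on $c$, such that for all large $n$,
\[
u(p)\le\frac{\exp(e^{an}p)-1}{\exp(e^{an})-1},\qquad p\in[0,1].
\]
In particular, as $n\to\infty$, $u'(0)\to0$ and $u(p)\to0$ for every $p<1$.
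\end{theorem}

\begin{remark}[Interpretation and scope]
The following picture is not used in the proof. Drift causes positively correlated fluctuations of the disequilibrium between loci $1$ and $2$ and the disequilibrium between locus $3$ and $K$. The modifier reduces the first of these. A crossover between $K$ and $3$ restores the first and destroys the second. Among carriers of the modifier, the two disequilibria therefore become negatively associated, which is a disadvantage. This effect needs four selected loci, so it is absent from any sum over pairs.

In all our results, $N\to\infty$ is taken first, and the constant in Theorem~\ref{T1} depends on the genome. We make no claim about small populations or selective sweeps. For four or more blocks, we also leave open whether a uniform increase of an existing genetic map is always favoured.
\end{remark}

Both theorems rest on an expansion in $\eps$. Assume that the supports of $\rho$ and $\delta$ lie in a laminar family $\mathcal J$. Put
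\[
\kappa(T)=\rho\{J\text{ splits }T\},\qquad\ell(T)=\rho\{J\cap T\ne\emptyset\},\qquad d(T)=\delta\{J\text{ splits }T\}.
\]
Let $\psi,\xi,\omega$ have the boundary values $1,0,0$ and solve
\[
(\ell-\cD)\psi=0,\qquad(\kappa-\cD)\xi=d\psi,\qquad(\ell-\cD)\omega=d\psi .
\]
A set \emph{separates} two non-empty sets $U,V$ if it contains one and misses the other. Put $b(U,V)=\rho\{J\text{ separates }U,V\}$, and define $b_\delta$ in the same way from $\delta$. We call $(U,V)$ \emph{separated} if it lies on the boundary or if some $J\in\mathcal J$ separates it. This property is preserved under deletions. Further, put $\nu(U,V)=\rho\{J\text{ meets }U\text{ and splits }V\}$ and
\begin{align*}
W(U,V)&=\mathbb E_{U,V}\exp\Big(-\int_0^\infty\big(\ell(U_t\cup V_t)+\nu(U_t,V_t)\big)dt\Big),\\
D(U,V)&=1_{(U,V)\text{ separated}}\,\big(\psi(U\cup V)-W(U,V)\big).
\end{align*}
The union of two disjoint death chains is a death chain, so $D\ge0$. Finally, define five non-negative functions by
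\begin{align*}
(\kappa(U)+\kappa(V)-\cD)P^+&=d(U)W(U,V)+d(V)W(V,U),\\
(\kappa(U)+\kappa(V)-\cD)P^-&=d(U)D(U,V)+d(V)D(V,U),\\
(\ell(U)+\ell(V)-\cD)Q_1&=d(U)W(V,U)+d(V)W(U,V),\\
(\ell(U)+\ell(V)-\cD)Q_2&=b_\delta(U,V)\,\psi(U\cup V),\\
(\ell(U)+\ell(V)-\cD)Q_3&=0 .
\end{align*}
The first equation is imposed only on pairs which are not separated, and $P^+=\xi(U\cup V)$ on separated pairs. The other four are imposed off the boundary, with boundary values $P^-=Q_1=Q_2=0$ and $Q_3=\omega(U\cup V)$. We abbreviate $\Sigma f=\sum_Sc_Sf(S,S)$.

\begin{lemma}[First-order expansion]\label{L}
Let $\eta=hq+(1-h)p$ and $\tilde\eta=1-\eta$. Uniformly in $p$, we have $\alpha=\alpha_0+O(\eps)$ and $\beta=\eps\beta_1+O(\eps^2)$, where $\alpha_0=\sum_Sc_S\psi(S)^2$ and
\begin{equation}\label{eq:b1}
\beta_1=\eta\,\Sigma(P^+-P^-+Q_1+Q_3)+\tilde\eta\,\Sigma(Q_2-Q_3).
\end{equation}
Moreover, $Q_3\le P^+$.
\end{lemma}

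\begin{proof}
We expand in the basis $1,e$ of $\mathbb R^2$, using $e_i^2=pq+(q-p)e_i$ and $\eta+(q-p)\eta'=\tilde\eta$. Up to a term which does not depend on $i,j$, the rate $\rho_{ij}$ equals $\eps\delta\cdot(\eta e_i+\eta e_j+\eta'e_ie_j)$. Also,
\[
B1=(\kappa+O(\eps))\,1+\eps\eta d\,e,\qquad
Be=\eps\eta pq\,d\,1+\big(\rho_{01}\{J\cap T\neq\emptyset\}+\eps\eta'pq\,d\big)e .
\]
Write $\phi_i=\psi^\eps e_i-pq\,\xi^\eps$. The two components of \eqref{eq:phi} give
\[
\psi^\eps=\psi+O(\eps),\qquad\xi^\eps=\eps\eta\xi+O(\eps^2),\qquad(\psi^\eps)'=\eps(\eta-\tilde\eta)\omega+O(\eps^2).
\]
Next, write
\[
\Psi_{ij}(U,V)=pq\,P^\eps-W^\eps(U,V)e_i-W^\eps(V,U)e_j+Q^\eps e_ie_j .
\]
Then
\begin{equation}\label{eq:abeps}
\alpha=\sum_Sc_S\big(\psi^\eps(S)^2+pq\,\xi^\eps(S)^2\big),\qquad\beta=\Sigma(P^\eps+Q^\eps).
\end{equation}
By \eqref{eq:bd}, the boundary values of $P^\eps$, $Q^\eps$ and $W^0$ are $\xi^\eps$, $(\psi^\eps)'$ and $\psi$, evaluated at $U\cup V$. At $\eps=0$, both $P^\eps$ and $Q^\eps$ vanish. We now compare coefficients in \eqref{eq:Psi}, using the following consequence of laminarity:
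\begin{equation}\label{eq:lam}
\text{if $J_0\in\mathcal J$ contains $V$ and misses $U$, then every $J\in\mathcal J$ which splits $V$ satisfies $J\subsetneq J_0$.}
\end{equation}
In particular, such a set $J$ misses $U$.

The coefficient of $e_i$ at $\eps=0$ gives
\[
(\ell(U)+\kappa(V)-\cD)W^0=-g\,\psi(U\cup V),\qquad g=\rho\{J\cap U=\emptyset,\ J\supseteq V\}.
\]
We have $\ell(U)+\kappa(V)+g=\ell(U\cup V)+\nu(U,V)$. If $g>0$, then \eqref{eq:lam} shows that $\nu$ vanishes along the whole chain, so that $W=\psi(U\cup V)$. Hence $W$ solves the same equation, and $W^0=W$.

The coefficient of $e_ie_j$ gives $Q^\eps=\eps\big(\eta Q_1+\tilde\eta Q_2+(\eta-\tilde\eta)Q_3\big)+O(\eps^2)$. The constant coefficient gives $P^\eps=\eps\eta P+O(\eps^2)$, where $P=\xi(U\cup V)$ on the boundary and
\[
(\kappa(U)+\kappa(V)-\cD)P=d(U)W(U,V)+d(V)W(V,U)+b_\delta\psi(U\cup V)-b\,\xi(U\cup V).
\]
If $(U,V)$ is not separated, then $b=b_\delta=0$. If it is separated and off the boundary, then no member of $\mathcal J$ splits both sets, by \eqref{eq:lam}. Thus
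\[
\kappa(U\cup V)=\kappa(U)+\kappa(V)+b,\qquad d(U\cup V)=d(U)+d(V)+b_\delta .
\]
In both cases, $P^+-P^-$ satisfies the equation for $P$. This proves \eqref{eq:b1}. The errors are uniform because $\alpha$ and $\beta$ are smooth in $(p,\eps)$.

Finally, $\kappa\le\ell$ and $\kappa(U\cup V)\le\ell(U)+\ell(V)$. Hence $\xi\ge\omega$ and $(\ell(U)+\ell(V)-\cD)P^+\ge0$, which gives $P^+\ge Q_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
We have $u=p+\eps u_1+O(\eps^2)$ in $C^1[0,1]$, where $-\alpha_0u_1''=\partial_\eps\beta|_{\eps=0}$ and $u_1(0)=u_1(1)=0$. It suffices to bound $u_1$ below by a positive multiple of $pq$. Since $u_1$ is linear in $\delta$, we treat each $J$ in the support of $\delta$ separately, with $\mathcal J=\{J\}\cup\operatorname{supp}\rho$.

We claim that $P^-=0$. Otherwise, there is a separated pair with $d(U)>0$ and $\nu(U,V)>0$. So $\mathcal J$ contains a set $J_1$ which splits $U$, a set $J_2$ which separates $U$ and $V$, and a set $J_3$ which meets $U$ and splits $V$. Because of $J_3$ and \eqref{eq:lam}, the set $J_2$ must contain $U$ and miss $V$. Laminarity then gives $J_1\subsetneq J_2\subsetneq J_3\subsetneq[L]$, which is excluded.

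The solutions of $-f''=p$ and $-f''=q$ with zero boundary values are $pq(1+p)/6$ and $pq(1+q)/6$. Both lie between $pq/6$ and $pq/3$. As $\eta$ and $\tilde\eta$ are convex combinations of $p$ and $q$, Lemma~\ref{L} gives
\[
\alpha_0u_1\ge\frac{pq}6\,\Sigma(P^++Q_1+Q_3)-\frac{pq}3\,\Sigma Q_3\ge\frac{pq}6\,\Sigma Q_1\ge0 .
\]
For $J\ne[L]$, we have $d([L])>0$ and hence $\Sigma Q_1>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Dividing all rates by $\gamma$ does not change $\alpha$ and $\beta$, so we assume $\gamma=1$. The constants $C$ below do not depend on $n$, $p$ or $S$, and $n$ is large.

\emph{Step 1: Exponential rates.} Start both death chains in $S$. Let $\tau_U$ and $\tau_V$ be the first times at which $U_t$ and $V_t$ miss $K$. Under $\mathbf E$, let $S$ contain each locus independently with probability $\theta=c/(1+c)$. Then $\Sigma f=(1+c)^L\,\mathbf Ef(S,S)$. With $z=e^{-t}$,
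\[
\mathbf P(\tau_U\le t)=(1-\theta z)^n,\qquad\mathbf P(\tau_U\vee\tau_V\le t)=(1-\theta z(2-z))^n .
\]
Integration by parts and Laplace's method give
\begin{align*}
\mathbf Ee^{-\zeta n\tau_U}&=m_1^ne^{o(n)},&m_1&=\max_{0\le z\le1}z^\zeta(1-\theta z),\\
\mathbf Ee^{-\zeta n(\tau_U\vee\tau_V)}&=m_2^ne^{o(n)},&m_2&=\max_{0\le z\le1}z^\zeta(1-\theta z(2-z)).
\end{align*}
For $\zeta=c$, the first maximum is attained at $z=1$. Since $1-\theta=1/(1+c)$, this gives
\begin{equation}\label{eq:c}
\mathbf Ee^{-cn\tau_U}=\eps^2e^{o(n)} .
\end{equation}
As $\zeta\to0$, we have $m_1\to1$. Fix $\zeta\in(0,c)$ with $m_1>(1+c)^{-1/2}$. Then $m_2<m_1$. Indeed, the second function is strictly smaller than the first on $(0,1)$, and its value at $z=1$ is $1/(1+c)<m_1$.

\emph{Step 2: The positive terms.} Put $\overline W(U,V)=\mathbb E_{U,V}e^{-\zeta n(\tau_U\vee\tau_V)}$. We have $\ell\ge cn\ge\zeta n$ on non-empty sets. Hence $W\le\overline W$, and $\psi(U\cup V)\le\overline W$ for disjoint $U,V$.

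Let $Y$ be one of $P^+,Q_1,Q_2$. It vanishes if $1\notin U\cup V$. At every pair, its definition gives
\[
(\kappa(U\cup V)-\cD)Y\le2\overline W .
\]
Here we used that $\kappa(U\cup V)\le\ell(U)+\ell(V)$ always, and that $\kappa(U\cup V)\le\kappa(U)+\kappa(V)$ on pairs which are not separated.

Let $\chi=1_{1\in U}+1_{1\in V}$. Since $\overline W$ only depends on $U\cap K$ and $V\cap K$,
\[
\cD(\chi\overline W)=\big(\zeta n\,1_{(U\cup V)\cap K\neq\emptyset}-1\big)\chi\overline W .
\]
If $U\cup V$ contains $1$ and meets $K$, then $\{1,2\}$ splits it, so $\kappa(U\cup V)\ge\zeta n$. Thus $(\kappa(U\cup V)-\cD)(2\chi\overline W)\ge2\overline W$ whenever $1\in U\cup V$. By comparison, $Y\le4\overline W$. Together with $Q_3\le P^+$, we obtain
\begin{equation}\label{eq:pos}
\mathbf E(P^++Q_1+Q_2+Q_3)(S,S)\le m_2^ne^{o(n)} .
\end{equation}

\emph{Step 3: The negative term.} Consider the pairs
\begin{equation}\label{eq:target}
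(U,V)=(\{1,2\},\{3,l\}),\qquad l\in K .
\end{equation}
They are separated, with $d(U)=\nu(U,V)=1$. For them,
\[
D(U,V)=\mathbb E_{U,V}\Big[e^{-\int_0^\infty\ell(U_t\cup V_t)dt}\Big(1-e^{-\int_0^\infty\nu(U_t,V_t)dt}\Big)\Big]\ge n^{-C}.
\]
To see the inequality, use $\ell\le Cn$ and restrict to the event that all four deletions occur in $[1/n,2/n]$.

Now let $S$ contain $\{1,2,3\}$ and $k\ge1$ loci of $K$, and let $t\in[\log n,\log n+1]$. For the chains started in $(S,S)$, consider the following three independent events.
\begin{enumerate}
\item[(i)] Locus $3$ leaves $U$, and loci $1,2$ leave $V$, before time $1/n$. Moreover, $1,2\in U_t$ and $3\in V_t$.
\item[(ii)] $|V_t\cap K|=1$.
\item[(iii)] $\tau_U\le\log n$.
\end{enumerate}
Event (i) has probability at least $n^{-C}$. Event (ii) has probability $ke^{-t}(1-e^{-t})^{k-1}\ge e^{-2}/n$. Event (iii) has probability $(1-1/n)^k\ge1/4$. As two decreasing functions of $\tau_U$ are positively correlated,
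\[
\mathbb E_S[e^{-\zeta n\tau_U};\tau_U\le\log n]\ge\tfrac14\,\mathbb E_Se^{-\zeta n\tau_U}.
\]
On the intersection of the three events, $(U_t,V_t)$ has the form \eqref{eq:target}, and
\[
\int_0^t\big(\kappa(U_r)+\kappa(V_r)\big)dr\le\zeta n(\tau_U+2/n)+4t .
\]
Restricting the Feynman--Kac formula for $P^-$ to these times and events gives $P^-(S,S)\ge n^{-C}\,\mathbb E_Se^{-\zeta n\tau_U}$. Averaging over $S$, we get
\begin{equation}\label{eq:neg}
\mathbf EP^-(S,S)\ge n^{-C}\theta^3\big(\mathbf Ee^{-\zeta n\tau_U}-(1-\theta)^n\big)=m_1^ne^{o(n)} .
\end{equation}

\emph{Step 4: The remainders.} The operators in \eqref{eq:phi} and \eqref{eq:Psi} are minus the generators of killed Markov chains, whose set components reach the boundary in mean time at most $L$. So a solution is bounded by the supremum of its boundary values plus $L$ times the supremum of its right hand side. The entries of $B$ and $g_{ij}$ are polynomials in $(p,\eps)$ of bounded degree, with coefficients $O(n)$. Differentiating the equations repeatedly, we see that all derivatives of $\phi$ and $\Psi$ of a fixed order are bounded by $n^C$, for $(p,\eps)\in[0,1]^2$.

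The functions $\sum_ip_i\phi_i=-pq\,\xi^\eps$ and $pq\beta$ vanish at $p=0$ and $p=1$. Hence the same bounds hold for $\psi^\eps$, $\xi^\eps$ and $(1+c)^{-L}\beta$. We apply Taylor's formula in $\eps$. By \eqref{eq:abeps}, \eqref{eq:c} and $\psi(S)^2\le\psi(S)\le\mathbb E_Se^{-cn\tau_U}$,
\[
(1+c)^{-L}\alpha\le2\,\mathbf E\psi(S)^2+n^C\eps^2\le\eps^2e^{o(n)} .
\]
By \eqref{eq:b1}, \eqref{eq:pos}, \eqref{eq:neg} and $\eta\ge\min(h,1-h)>0$,
\[
(1+c)^{-L}\beta\le-\eps m_1^ne^{o(n)}+\eps m_2^ne^{o(n)}+n^C\eps^2 .
\]

\emph{Step 5: Conclusion.} By the choice of $\zeta$, both $m_2^n$ and $\eps$ are exponentially smaller than $m_1^n$. Fix $0<a<\log(m_1\sqrt{1+c})$. For large $n$, Step~4 gives $\beta/\alpha\le-e^{an}$ on $[0,1]$. Thus $u''\ge e^{an}u'$. The claimed upper bound solves $f''=e^{an}f'$ and has the same boundary values as $u$, so the maximum principle completes the proof.
\end{proof}

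\end{document}
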